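\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kb}{\overline{K}}

\title{\textbf{Latent Groups of Nonparametric Regression Curves in Short Panels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Large panels of time series are often modelled by letting the series fall into latent groups, each with its own regression curve. The usual theory first shows that the series are classified correctly and then pools within groups. This forces the length $T$ of the series to grow with their number $n$. We show that correct classification is not needed. If the errors are martingale differences, or the regressors are exchangeable over time, then the number $K$ of groups can be recovered and the curves can be estimated, adaptively, at the minimax rate for \emph{known} memberships, even with $T$ fixed. We allow for fixed effects and for unknown error and regressor distributions that vary across series. The rate is attainable for any distinct curves once $T\ge 4K-2$, whereas for smaller $T$ the curves need not be identified. For curves at distance $\Delta$, it holds with constants free of $K$ once $T\Delta^2$ exceeds a multiple of $\log K$. In a benchmark design with error variance $\sigma^2$, the sharp threshold is $T\Delta^2=8\sigma^2\log K$. For linear panels, we obtain valid inference with fixed $T$, and the oracle property when $T\to\infty$ arbitrarily slowly.
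\end{abstract}

\section{Introduction}

This paper asks how long a collection of time series must be before their group structure can be exploited. We observe $n$ series $\{(Y_{it},X_{it}):1\le t\le T\}$ which satisfy
\begin{equation}\label{model}
Y_{it}=g_{G_i}(X_{it})+\alpha_i+u_{it}.
\end{equation}
Here $G_i\in\{1,\dots,K\}$ is an unobserved group label, $\alpha_i$ is a fixed effect and $u_{it}$ is an error. The curves $g_1,\dots,g_K$ and their number are unknown. The attraction of the model is pooling. With known labels and groups of similar size, a curve of smoothness $s$ on $[0,1]$ can be estimated at the \emph{oracle rate}
\begin{equation}\label{oracle}
r_n=(nT/K)^{-s/(2s+1)},
\end{equation}
which is minimax optimal and tends to zero however short the series are.

With unknown labels, the standard route is to classify first and to pool afterwards. Vogt and Linton (2017) classify by thresholding distances between kernel fits. Vogt and Linton (2019) make the classification free of bandwidths by multiscale methods, and Khismatullina and Vogt (2022) add error control for time trends. Bonhomme and Manresa (2015) and Su et al.\ (2016) prove for parametric panels that the resulting estimators behave as if the labels were known. Dzemski and Okui (2021) tolerate a vanishing share of misclassified series, and Nishi and Okui (2026) account for the uncertainty of the labels in inference.

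The drawback of this route is that it needs $T\to\infty$. If the curves are at distance $\Delta$ and the errors are Gaussian with variance $\sigma^2$, all series can be classified correctly only if $T\Delta^2$ is at least of order $\sigma^2\log n$. In Gaussian mixtures of low dimension, the threshold is $8\sigma^2\log n$ (Chen and Yang, 2021). Under moment conditions, Vogt and Linton (2019) need $T$ to grow like a power of $n$. For fixed $T$, a positive share of the series is misclassified, and pooling after classification is in general inconsistent.

Our aim is to find out when the oracle rate itself can be attained. Under the conditions of Section \ref{sec-theory}, the answer has three parts, and no part asks $T$ to grow with $n$.
\begin{enumerate}[label=(\roman*)]
\item If $T\ge 4K-2$, the oracle rate is attainable for any distinct curves, without knowledge of their smoothness. If $T\le 4K-3$, the curves need not be identified.
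\item If $T\Delta^2$ exceeds a constant multiple of $\log(2K)$, the same holds with constants that do not depend on $K$, even if $T$ is far smaller than $K$.
\item In a benchmark design, the price for not knowing the labels stays bounded as $K\to\infty$ if $T\Delta^2=\tau\sigma^2\log K$ with $\tau>8$, and it diverges if $\tau<8$.
\end{enumerate}
The method replaces estimated labels by signed weights that are \emph{unbiased} for the membership indicators. One would expect such weights to require the distribution of the errors. We show that a certain discrete distribution is least favourable: every statistic designed for it has a version with the same mean, and no larger variance, under all admissible error distributions.

The closest results come from the literature on mixtures. For spherical Gaussian mixtures, Regev and Vijayaraghavan (2017) identify $\sqrt{\log K}$ as the critical order of separation, and Kwon and Caramanis (2020) obtain nearly optimal sample sizes at that order. Mixtures of repeated measurements that are independent given the label are identified from a fixed number of measurements (Teicher, 1963; Allman et al., 2009; Vandermeulen and Scott, 2019). Under a rank condition, Bonhomme et al.\ (2016) estimate their components at standard rates, also by means of signed weights; see Fan et al.\ (2026) for a related demixing problem. In \eqref{model}, the label fixes only the regression curve. The observations need not be independent given the label, because the laws of the regressors and errors may vary within a group. For mixtures of linear regressions with batches, see Kong et al.\ (2020) and Jain et al.\ (2023), where the batches used in the final step grow with the number of batches or with the target accuracy.

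We use several known devices. Inverting a confusion matrix goes back at least to Bolck et al.\ (2004). Moment conditions that are free of latent variables are the subject of functional differencing (Bonhomme, 2012; Dhaene and Weidner, 2023). Multilinear extensions are standard in the analysis of Boolean functions (O'Donnell, 2014). Our first stage is an estimation by tests in the spirit of Birg\'e (2006). The second uses gradient steps on fresh samples, as in Balakrishnan et al.\ (2017) and Jain et al.\ (2023), followed by the rule of Lepski (1991).

Section \ref{sec-model} describes the model and Section \ref{sec-weights} constructs the weights. Sections \ref{sec-K} and \ref{sec-curves} define the estimators of $K$ and of the curves. The main results are stated in Section \ref{sec-theory}, and Section \ref{sec-ext} treats inference. All proofs are in the Supplement.

\section{The model}\label{sec-model}

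\subsection{The model for a single time series}

The series are drawn independently from a common population, so we drop the index $i$ when speaking of one of them. We write $X=(X_1,\dots,X_T)$ and $u=(u_1,\dots,u_T)$. The regressors take values in a unit cube $\mathcal X$ of any fixed dimension. The fixed effect $\alpha$ is unrestricted. Three known constants describe the model: $\sigma$ bounds the size of the errors, $b$ bounds the oscillation of the curves, and $\kappa\ge1$ bounds the regressor densities and the imbalance of the groups. Their exact roles are given in \ref{C1}--\ref{C4} in Section \ref{sec-theory}.

\subsection{The group structure}

Because of the fixed effect, curves are defined only up to additive constants. We therefore work in the Hilbert space $\mathbb H$ of square-integrable functions on $\mathcal X$ modulo constants, with $\|v\|^2=\int(v-\int v)^2$. The curves belong to the closed convex set
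\[
\B=\{v\in\mathbb H:\operatorname{ess\,sup}v-\operatorname{ess\,inf}v\le b\},
\]
and $\Pi_\B$ denotes the metric projection onto it. We fix an orthonormal system $\phi_1,\phi_2,\dots$ in $\mathbb H$. The span of its first $d$ elements is $V_d$, and $\Pi_d$ is the projection onto $V_d$. The number $K$ is unknown, but an upper bound $\Kb$ is given.

\subsection{Identification of the curves}

\begin{prop}\label{prop-ident}
Let $K\ge2$. If $T\ge4K-2$, the distribution of the data determines the set $\{g_1,\dots,g_K\}$ among all models that satisfy \ref{C1}--\ref{C4} with $\Kb=K$. If $T\le4K-3$, there are two such models, with $K$ groups and $\kappa=2$, that have different sets of curves and the same distribution of the data. If $T\le2K-2$, these two models can be chosen with linear curves and $\alpha=0$.
\end{prop}

\section{The membership weights}\label{sec-weights}

\subsection{Construction of the weights}

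\noindent\textsc{Step 1.} Fix an integer $B\ge2$ and cut the periods into $\lfloor T/B\rfloor$ consecutive blocks of length $B$. Within each block, sort the periods by the lexicographic order of the regressors. Let $W$ be the collection of sorted regressors. Let $Z_j\in\R^B$ consist of the responses of block $j$ in this order, minus their average. For a function $v$, define $\mu_j(v)$ in the same way from the values $v(X_t)$. Then $Z_j-\mu_j(g_G)$ is a vector of centred errors, and $\alpha$ has disappeared.

\medskip\noindent\textsc{Step 2.} Choose $a>0$ such that
\begin{equation}\label{def-a}
ab\le 1/2,\qquad a^2\sigma^2\le(B-1)(1-ab).
\end{equation}
For a set $I$ of consecutive blocks and vectors $z_j\in\R^B$ whose entries sum to zero, put
\[
Q_z(\zeta)=\prod_{j\in I}\frac{1+az_{j,\zeta_j}}{B},\quad \zeta\in\{1,\dots,B\}^I,
\qquad\text{and}\qquad Q_zf=\sum_\zeta f(\zeta)Q_z(\zeta).
\]
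For $v\in\B$ we write $Q_v=Q_{\mu(v)}$. This is a known product probability, which depends on $W$. In contrast, $Q_Z$ is a signed measure of mass one that is computed from the data. We denote the Hellinger affinity by $\rho(v,h)=\sum_\zeta\{Q_v(\zeta)Q_h(\zeta)\}^{1/2}$.

\medskip\noindent\textsc{Step 3.} Given trial curves $h_1,\dots,h_K\in\B$, the weight of a series for group $k$ is
\[
w_k=Q_Zf_k ,
\]
where $f_k$ satisfies $Q_{h_l}f_k=0$ for all $l\ne k$. The function $f_k$ uses only early blocks. A later set of blocks $J$ is reserved for estimation. We use two constructions.

\emph{Product weights.} Let $B=2$ and $T\ge4\Kb-2$. Form $2\Kb-1$ consecutive segments of $m=\lfloor T/(4\Kb-2)\rfloor$ blocks each, and let $J$ be the last one. On any segment, define
\[
\psi_{v,h}=1_A-Q_h(A),\qquad A=\{\zeta:Q_v(\zeta)>Q_h(\zeta)\}.
\]
Let $f_k$ be the product of two copies of $\psi_{h_k,h_l}$ for each $l\ne k$, every factor being placed on its own segment before $J$.

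\emph{Inversion weights.} Let $0<\lambda\le1/20$. Let $I$ consist of the first $\lfloor(1-\lambda)\lfloor T/B\rfloor\rfloor$ blocks and $J$ of the others. Let $A_k$ be the set of $\zeta$ at which $Q_{h_k}(\zeta)$ is the largest of the $K$ probabilities, ties going to the smallest index. The confusion matrix is $M_{kl}=Q_{h_l}(A_k)$. Put
\[
\Gamma=\frac{a^2(B-1)}{8B^2(1+ab)\kappa^2},\qquad D_{kl}=\{(1-3\lambda)\Gamma T\}^{1/2}\|h_k-h_l\|.
\]
Let $\mathcal E$ be the event that $M$ is invertible and $\rho(h_k,h_l)\le e^{-D_{kl}^2}$ for all $k,l$. This event depends only on $W$. Set $f_k=1_{\mathcal E}\sum_l(M^{-1})_{kl}1_{A_l}$, so that $Q_{h_l}f_k=1_{\mathcal E}1(l=k)$.

\subsection{Properties of the weights}

\begin{prop}\label{prop-transfer}
Under \ref{C1}--\ref{C4} and \eqref{def-a}, every bounded function $f$ of $\zeta$ and $W$ satisfies
\[
\ex[Q_Zf\mid G,W]=Q_{g_G}f,\qquad \ex[(Q_Zf)^2\mid G,W]\le Q_{g_G}f^2 .
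\]
\end{prop}

Means and variances can thus be handled as if we had observed a draw from $Q_{g_G}$. In particular, if the trial curves are correct, a series from another group has expected weight exactly zero, although it may well look like a member of group $k$.

\section{Estimation of the unknown number of groups}\label{sec-K}

The weights may have heavy tails, so we average them by a \emph{robust mean}. By Lugosi and Mendelson (2019), there is a universal constant $C$ with the following property. For $x\ge1$ and $N\ge Cx$, the mean of a random vector with covariance matrix $\Sigma$ can be estimated from $N$ independent copies, without knowing $\Sigma$, with Euclidean error at most
\begin{equation}\label{robust}
C\{(\operatorname{tr}\Sigma+x\|\Sigma\|_{\rm op})/N\}^{1/2}
\end{equation}
outside an event of probability $e^{-x}$.

Let $L=\log(nT)$ and $d_{\max}=\lfloor c_0n/(\Kb^3L^2)\rfloor$ with a small constant $c_0$. Take a minimal $(nT)^{-1}$-net of the ball of radius $b$ in $V_{d_{\max}}$, and let $\mathcal N$ be its image under $\Pi_\B$. To each set $H\subseteq\mathcal N$ with $1\le|H|\le\Kb$ we attach test functions $f$ which look for a group that $H$ has missed. They are of one of two types, both with $B=2$, and $\omega>0$ is a threshold.
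\begin{itemize}
\item \emph{Product tests}: $f=\prod_{h\in H'}\psi_{v,h}$, with each factor on its own segment, where $v\in\mathcal N$, $H\subseteq H'\subseteq\mathcal N$ and $|H'|\le2\Kb-1$.
\item \emph{Likelihood tests}: $f=1\{Q_v\ge(8/\omega)^2Q_h\text{ for all }h\in H\}$, computed on all blocks, where $v\in\mathcal N$.
\end{itemize}
We estimate each expectation $\ex[Q_Zf]$ by a robust mean over the first $\lfloor n/2\rfloor$ series. A set $H$ is accepted if none of its estimates exceeds $\omega/2$. Let $\widehat H$ be an accepted set of minimal size, or $\{0\}$ if there is none. Our estimator of $K$ is $\widehat K=|\widehat H|$.

\section{Estimation of the unknown curves}\label{sec-curves}

\subsection{The estimation method}

Let $\mathcal D$ be the set of powers of two in $[L,d_{\max}]$. From the remaining series, form disjoint subsamples of sizes $\lfloor n/(4q^2)\rfloor$ for $1\le q\le q_0$, where $q_0$ is of order $L$. For each $d\in\mathcal D$ we proceed as follows.

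\medskip\noindent\textsc{Initialization:} Let $h_1,\dots,h_{\widehat K}$ be the elements of $\widehat H$.

\medskip\noindent\textsc{Iteration} ($q=q_0,\dots,1$): For each series in subsample $q$, compute the weights $w_k$ from the current curves, and define $U_k\in V_d$ by
\[
\langle U_k,\phi\rangle=\frac{w_k}{|J|(B-1)}\sum_{j\in J}\mu_j(\phi)^\top\{Z_j-\mu_j(h_k)\},\qquad\phi\in V_d .
\]
Let $\widehat U_k$ be the robust mean of these vectors with $x=5L$. Replace each $h_k$ by
\[
\Pi_\B\big(\Pi_dh_k+\widehat K\kappa^{-3}\widehat U_k\big).
\]

\noindent Call the final curves $\widehat g_k^{(d)}$. Let $\widehat d$ be the smallest $d\in\mathcal D$ such that
\[
\max_k\|\widehat g_k^{(d)}-\widehat g_k^{(d')}\|\le2C_*\{\widehat Kd'/(nT)\}^{1/2}\quad\text{for all }d'\in\mathcal D\text{ with }d'\ge d .
\]
Our estimator is $\widehat g_k=\widehat g_k^{(\widehat d)}$.

\subsection{Choice of the tuning constants}

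The constants $B,a,\lambda,\omega,c_0,q_0$ and $C_*$ are specified in the Supplement. They depend on the known bounds of the model, but not on $K$ or on the smoothness of the curves. No bandwidth has to be selected.

\section{Theoretical results}\label{sec-theory}

We work under the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=1.2cm]
\item\label{C1} The vectors $(G_i,\alpha_i,X_i,u_i)$ are i.i.d.\ across $i$. We have $K\le\Kb$, and the shares $\pi_k=\pr(G=k)$ lie in $[1/(\kappa K),\kappa/K]$.
\item\label{C2} The curves lie in $\B$, and $\|g_k-g_l\|\ge\Delta$ for $k\ne l$, where $0<\Delta\le b$.
\item\label{C3} Given $(G,X_1,\dots,X_{t-1})$, the regressor $X_t$ has a density with values in $[1/\kappa,\kappa]$.
\item\label{C4} One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Given $(G,X,u_1,\dots,u_{t-1})$, the error $u_t$ has mean zero and variance at most $\sigma^2$.
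\item Given $(G,u)$, the regressors $X_1,\dots,X_T$ are exchangeable. Moreover, $\ex[\prod_{t\in S}u_t^2\mid G,X]\le\sigma^{2|S|}$ for every set $S$ of periods.
\end{enumerate}
\end{enumerate}

\begin{remark}
(i) The laws of the regressors and errors may depend on further unobserved characteristics of a series. For example, \ref{C3} holds if each series has its own Markov transition density with values in $[1/\kappa,\kappa]$. No smoothness of these densities is needed.

(ii) Part (a) of \ref{C4} allows dependent regressors and heteroskedastic errors with only two moments. Part (b) allows serially dependent errors. For example, it covers i.i.d.\ regressors together with independent errors $u_t=\gamma_t+\varepsilon_t$, where the $\gamma_t$ are bounded time effects and $(\varepsilon_t)$ is Gaussian with bounded spectral density. To see this, bound $\prod_{t\in S}u_t^2$ by $(\sum_{t\in S}u_t^2/|S|)^{|S|}$. The estimator is the same under (a) and (b).

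(iii) The case $\kappa=1$ is our benchmark design. It has equal shares and independent uniform regressors.
\end{remark}

\begin{theorem}\label{theo-main}
Let \ref{C1}--\ref{C4} hold, and consider one of the following cases.
\begin{enumerate}[label=\textnormal{(\Roman*)},leftmargin=1.2cm]
\item $T\ge4\Kb-2$ and $T\Delta^2\ge\tau$ for some $\tau>0$.
\item $T\Delta^2\ge C_0\log(2\Kb)$, where $C_0$ depends only on $(\sigma,b,\kappa)$.
\item $\kappa=1$, $\Kb\ge2$, $T\ge4\Kb-2$ and $T\Delta^2\ge\tau\sigma^2\log\Kb$ for some $\tau>8$. Moreover, $b\le b_0$, where $b_0>0$ depends only on $(\sigma,\tau)$.
\end{enumerate}
The tests, weights and tuning constants can be chosen so that the following holds. If some $d\in\mathcal D$ satisfies $\max_k\|g_k-\Pi_dg_k\|\le\{Kd/(nT)\}^{1/2}$, then, with probability at least $1-2(nT)^{-2}$ and after relabelling,
\[
\widehat K=K\qquad\text{and}\qquad\max_{1\le k\le K}\|\widehat g_k-g_k\|\le C\sqrt{\frac{Kd}{nT}} .
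\]
In case \textnormal{(I)}, $C$ and $c_0$ depend only on $(\sigma,b,\kappa,\Kb,\tau)$. In case \textnormal{(II)}, they depend only on $(\sigma,b,\kappa)$. In case \textnormal{(III)}, $C$ depends only on $(\sigma,\tau)$, while $c_0$ may also depend on $\Kb$.
\end{theorem}

For the rest of this section, let $\mathcal X=[0,1]$, let $\phi_j$ be the normalized Legendre polynomial of degree $j$, and let $\mathcal H(s,R)$ be the H\"older ball of smoothness $s>0$ and radius $R$. By Jackson's theorem, $\|g-\Pi_dg\|=O(d^{-s})$ uniformly on $\mathcal H(s,R)$. Taking $d$ of order $(nT/K)^{1/(2s+1)}$ in Theorem \ref{theo-main} gives the next result, in which $d_H$ is the Hausdorff distance between finite subsets of $\mathbb H$.

\begin{cor}\label{cor}
In each case of Theorem \ref{theo-main}, let the curves lie in $\mathcal H(s,R)$, and let $n\to\infty$ with $(nT)^{1/(2s+1)}=o(d_{\max})$. Then $\pr(\widehat K=K)\to1$ and, for large $n$,
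\[
\ex\,d_H(\{\widehat g_k\},\{g_k\})\le C'r_n ,
\]
where $C'$ depends only on $C$, $s$ and $R$.
\end{cor}

For fixed $\Kb$, the side condition holds whenever $T\le n^{\beta}$ for some $\beta<2s$. In particular, $T$ may be fixed.

We next show that the separation conditions cannot be improved. Let $\mathcal R_n$ be the minimax expected Hausdorff error over all models that satisfy \ref{C1}--\ref{C4} with $\kappa=1$, exactly $K$ groups and curves in $\mathcal H(s,R)$. The price for not knowing the labels is
\[
\mathcal P(T,K,\Delta)=\limsup_{n\to\infty}\mathcal R_n/r_n .
\]

\begin{theorem}\label{theo-lower}
\textnormal{(a)} There is $c>0$, depending only on $(\sigma,b,s,R)$, such that $\mathcal P(T,2,\Delta)\ge c(T\Delta^2)^{-s/(2s+1)}$ whenever $T\Delta^2\le c$.

\noindent\textnormal{(b)} Let $\Delta_T^2=\tau\sigma^2(\log K)/T$. Then
\begin{align*}
\sup_{K\ge2}\ \limsup_{T\to\infty}\mathcal P(T,K,\Delta_T)&<\infty&&\text{if }\tau>8\text{ and }b\le b_0,\\
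\lim_{K\to\infty}\ \liminf_{T\to\infty}\mathcal P(T,K,\Delta_T)&=\infty&&\text{if }0<\tau<8 .
\end{align*}
\end{theorem}

Finally, \ref{C4} cannot be replaced by a mixing condition alone.

\begin{prop}\label{prop-mixing}
Replace \ref{C4} by the requirement that $\ex[u_t\mid G,X]=0$ and that, within each group, $(X_t,u_t)_{t\le T}$ is stationary with finite moments and with strong mixing coefficient at most $e^{-j}$ at lag $j$. Then, for any nonzero $v\in\B$, the sets of curves $\{\pm v\}$ and $\{\pm(1-2e^{-T})v\}$ can generate the same distribution of the data.
\end{prop}

Under mixing alone, a polynomial rate in $n$ therefore requires $T$ to be at least of order $\log n$.

\section{Extensions and limitations}\label{sec-ext}

\subsection{Inference in linear panels}

Let $g_k=\theta_k^\top\phi$, where $\phi=(\phi_1,\dots,\phi_p)^\top$ is bounded. Suppose that $p$, $\Kb$ and the distinct vectors $\theta_k$ are fixed, and that $T\ge4\Kb-2$. Compute the estimator of case (I) from $\lceil n^{3/4}\rceil$ series. For the other series, compute product weights $w_{ik}$ from the estimated curves, now with segments of $m=\lfloor\{T/(4\Kb-2)\}^{1/2}\rfloor$ blocks. Let $Y_i$ collect the responses in the periods $t>(4\Kb-4)m$. Let $\Phi_i$ have rows $\phi(X_{it})^\top$ for these periods, with its columns centred. Define
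\[
\widetilde\theta_k=\Omega_k^{-1}\sum_iw_{ik}\Phi_i^\top Y_i,\qquad
\Omega_k=\sum_iw_{ik}\Phi_i^\top\Phi_i,\qquad
\widehat V_k=\Omega_k^{-1}\Big(\sum_iw_{ik}^2\widehat S_i\widehat S_i^\top\Big)\Omega_k^{-1},
\]
where $\widehat S_i=\Phi_i^\top(Y_i-\Phi_i\widetilde\theta_k)$. Let $\widehat\theta_k^{\rm or}$ be the infeasible within estimator that uses all periods of all series in group $k$.

\begin{theorem}\label{theo-inf}
Let \ref{C1}--\ref{C3} and \ref{C4}\textnormal{(a)} hold, and let $n\to\infty$. The following statements hold after relabelling.

\noindent\textnormal{(a)} If $T$ and the population are fixed and the conditional variances in \ref{C4}\textnormal{(a)} are bounded away from zero, then $\widehat V_k^{-1/2}(\widetilde\theta_k-\theta_k)\to N(0,I_p)$ in distribution, and $\widehat V_k=O_p(1/n)$.

\noindent\textnormal{(b)} If $T\to\infty$ with $\log T=O(\log n)$, then $\widetilde\theta_k-\widehat\theta_k^{\rm or}=o_p\{(nT)^{-1/2}\}$.
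\end{theorem}

\subsection{What is not covered}

Our results concern what is statistically possible. The search in Section \ref{sec-K} takes exponential time, and the tuning constants are conservative. The constant $8$ is established for the benchmark design and for curves that are small relative to the noise. The counterexample for $2K-1\le T\le4K-3$ uses step functions, so smooth curves may need fewer than $4K-2$ periods. Unknown time effects are covered only under \ref{C4}(b).

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Allman, E., Matias, C. and Rhodes, J. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37.

Balakrishnan, S., Wainwright, M. and Yu, B. (2017). Statistical guarantees for the EM algorithm. \emph{Ann. Statist.} 45.

Birg\'e, L. (2006). Model selection via testing. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42.

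Bolck, A., Croon, M. and Hagenaars, J. (2004). Estimating latent structure models with categorical variables. \emph{Political Analysis} 12.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80.

Bonhomme, S., Jochmans, K. and Robin, J.-M. (2016). Non-parametric estimation of finite mixtures from repeated measurements. \emph{J. R. Stat. Soc. B} 78.

Bonhomme, S. and Manresa, E. (2015). Grouped patterns of heterogeneity in panel data. \emph{Econometrica} 83.

Chen, X. and Yang, Y. (2021). Cutoff for exact recovery of Gaussian mixture models. \emph{IEEE Trans. Inform. Theory} 67.

Dhaene, G. and Weidner, M. (2023). Approximate functional differencing. \emph{SERIEs} 14.

Dzemski, A. and Okui, R. (2021). Convergence rate of estimators of clustered panel models with misclassification. \emph{Economics Letters} 203.

Fan, J., Ke, Z.~T. and Shi, Z. (2026). Optimal demixing of nonparametric densities. arXiv:2603.27457.

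Jain, A., Sen, R., Kong, W., Das, A. and Orlitsky, A. (2023). Linear regression using heterogeneous data batches. arXiv:2309.01973.

Khismatullina, M. and Vogt, M. (2022). Multiscale comparison of nonparametric trend curves. arXiv:2209.10841.

Kong, W., Somani, R., Song, Z., Kakade, S. and Oh, S. (2020). Meta-learning for mixed linear regression. arXiv:2002.08936.

Kwon, J. and Caramanis, C. (2020). The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. \emph{Proc. COLT}.

Lepski, O. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.

Lugosi, G. and Mendelson, S. (2019). Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.} 47.

Nishi, M. and Okui, R. (2026). Inference methods for unit-specific coefficients in panel data models with latent group structure. arXiv:2606.22035.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

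Regev, O. and Vijayaraghavan, A. (2017). On learning mixtures of well-separated Gaussians. \emph{Proc. FOCS}.

Su, L., Shi, Z. and Phillips, P. (2016). Identifying latent structures in panel data. \emph{Econometrica} 84.

Teicher, H. (1963). Identifiability of finite mixtures. \emph{Ann. Math. Statist.} 34.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Vandermeulen, R. and Scott, C. (2019). An operator theoretic approach to nonparametric mixture models. \emph{Ann. Statist.} 47.

Vogt, M. and Linton, O. (2017). Classification of non-parametric regression functions in longitudinal data models. \emph{J. R. Stat. Soc. B} 79.

Vogt, M. and Linton, O. (2019). Multiscale clustering of nonparametric regression curves. arXiv:1903.01459.
\par}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large\textbf{Supplement}}\end{center}

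\noindent We write $\ex_l$ for expectation given $G=l$, and $|\cdot|$ for the Euclidean norm. For a set of consecutive blocks, $\ex'$ and $\pr'$ are conditional on $G$ and on all regressors that precede the set. Positive constants $c$ and $C$ may change from line to line. They depend only on $(\sigma,b,\kappa,B,a,\lambda)$. In arguments about product weights and product tests, they may also depend on $\Kb$ and $\tau$.

\section{Proof of Proposition \ref{prop-transfer}}

Draw $\zeta$ from $Q_{g_G}$, independently of everything else given $(G,W)$. Put $Z^*_{jt}=\{B\,1(\zeta_j=t)-1\}/a$. Then $Z_j^*$ has conditional mean $\mu_j(g_G)$, and $Q_{Z^*}f=f(\zeta)$. It therefore suffices to prove the following. If $P(z)$ is affine in each block $z_j$ separately, with coefficients depending on $W$, then
\begin{equation}\label{transfer}
\ex[P(Z)\mid G,W]=P(\mu(g_G)),\qquad\ex[P(Z)^2\mid G,W]\le\ex[P(Z^*)^2\mid G,W].
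\end{equation}
Let $\R_0^B$ be the space of vectors whose entries sum to zero. Each value of $\zeta_j$ has probability at least $(1-ab)/B$. Hence, for $y\in\R_0^B$, \eqref{def-a} gives
\begin{equation}\label{var-star}
\operatorname{Var}(y^\top Z_j^*\mid G,W)\ge\frac{B^2}{a^2}\,\frac{1-ab}{B}\,|y|^2\ge\frac{B\sigma^2}{B-1}|y|^2 .
\end{equation}

Under \ref{C4}(a), condition on $(G,X)$ and replace $Z_j$ by $Z_j^*$ one block at a time, starting with the last. At block $j$, the function has the form $P_0+y^\top\{z_j-\mu_j(g_G)\}$. Here $P_0$ and $y\in\R_0^B$ depend only on earlier errors and on later blocks of $Z^*$. Given these, $y^\top\{Z_j-\mu_j(g_G)\}$ has mean zero and variance at most $\sigma^2|y|^2$. By \eqref{var-star}, the replacement preserves the mean and does not decrease the second moment. This proves \eqref{transfer}, even conditionally on $(G,X)$.

Under \ref{C4}(b), condition on $(G,W,u)$. The sorting permutations of the blocks are then independent and uniform. So the vectors $e_j=Z_j-\mu_j(g_G)$ are independent and centred. The covariance of $e_j$ on $\R_0^B$ is $\nu_j$ times the identity, where $\nu_j\le(B-1)^{-1}\sum_tu_t^2$ and the sum runs over block $j$. Write $P(Z)=\sum_S\langle y_S,\bigotimes_{j\in S}e_j\rangle$ with $y_S\in(\R_0^B)^{\otimes S}$. The terms are orthogonal, so the mean is $y_\emptyset=P(\mu(g_G))$ and
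\[
\ex[P(Z)^2\mid G,W]=\sum_S|y_S|^2\,\ex\Big[\prod_{j\in S}\nu_j\Bigm|G,W\Big]\le\sum_S|y_S|^2\Big(\frac{B\sigma^2}{B-1}\Big)^{|S|}.
\]
By \eqref{var-star} and the same expansion for $Z^*$, the last sum is at most $\ex[P(Z^*)^2\mid G,W]$. \qed

\section{Auxiliary results}

\begin{lemma}\label{lem-basic}
Let $I$ be a set of $m$ consecutive blocks. For $v\in\mathbb H$ and $j\in I$,
\begin{equation}\label{design}
(B-1)\kappa^{-2}\|v\|^2\le\ex'|\mu_j(v)|^2\le(B-1)\kappa^2\|v\|^2 .
\end{equation}
Now let $g,h\in\B$, $v=g-h$ and $0<\lambda\le1/2$. Then
\begin{equation}\label{affinity}
\ex'\rho(g,h)\le e^{-cm\|v\|^2},\qquad
\pr'\big(\rho(g,h)>e^{-(1-\lambda)\Gamma mB\|v\|^2}\big)\le e^{-\lambda^2m\|v\|^2/(4\kappa^2b^2)} .
\end{equation}
Moreover, there is a function $\Xi\ge0$ of the regressors in $I$ such that, for all $f$ with $|f|\le3$,
\begin{equation}\label{change}
|Q_gf-Q_hf|\le(Q_h|f|)^{1-\lambda}\,\Xi,\qquad\ex'\Xi^2\le Cm\|v\|^2e^{Cm\|v\|^2}.
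\end{equation}
\end{lemma}

\begin{proof}
We have $|\mu_j(v)|^2=B^{-1}\sum_{t<t'}\{v(X_t)-v(X_{t'})\}^2$, with the sum over block $j$. By \ref{C3}, each pair $(X_t,X_{t'})$ has a conditional density in $[\kappa^{-2},\kappa^2]$. This gives \eqref{design}, also conditionally on all regressors before block $j$.

Put $y_j=|\mu_j(v)|^2\le Bb^2$ and $y=\sum_{j\in I}y_j$. The marginal probabilities of $Q_g$ and $Q_h$ are at most $(1+ab)/B$. The identity $\sum\sqrt{pp'}=1-\frac12\sum(\sqrt p-\sqrt{p'})^2$ thus yields
\[
\rho(g,h)\le\exp[-a^2y/\{8B(1+ab)\}].
\]
Each factor of this exponential is at most $1-cy_j$. Conditioning block by block gives the first bound in \eqref{affinity}. The second is Chernoff's bound $\pr'\{y<(1-\lambda)m\bar y\}\le\exp\{-\lambda^2m\bar y/(2Bb^2)\}$ for adapted variables in $[0,Bb^2]$ whose conditional means are at least $\bar y=(B-1)\kappa^{-2}\|v\|^2$.

Let $\mathcal L=Q_g/Q_h$. Under $Q_h$, $\log\mathcal L$ is a sum of independent terms. The $j$-th term is bounded by $2a\sqrt{y_j}$ and has mean in $[-Cy_j,0]$. Hoeffding's inequality and $|\mathcal L-1|\le|\log\mathcal L|e^{|\log\mathcal L|}$ show that the $L^{1/\lambda}(Q_h)$-norm of $\mathcal L-1$ is at most $C\sqrt y\,e^{Cy}$. H\"older's inequality gives the first part of \eqref{change} with $\Xi=C\sqrt y\,e^{Cy}$. Finally, $\Xi^2\le C(e^{C'y}-1)$ and $e^{C'y_j}\le1+C''y_j$. Conditioning block by block gives the second part.
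\end{proof}

On a segment of $m$ blocks, the function $\psi=\psi_{v,h}$ satisfies $|\psi|\le1$, $Q_h\psi=0$ and $Q_h|\psi|\le2\rho(v,h)$. Moreover, $Q_v\psi$ is the total variation distance between $Q_v$ and $Q_h$, which is at least $1-\rho(v,h)$. Lemma \ref{lem-basic} with $\lambda=1/2$ and the Cauchy--Schwarz inequality now give, for $g\in\B$ with $m\|g-h\|^2\le1$,
\begin{equation}\label{psi}
\begin{gathered}
\ex'Q_v\psi\ge1-e^{-cm\|v-h\|^2},\qquad \ex'Q_g\psi^2\le Ce^{-cm\|v-h\|^2},\\
\ex'|Q_g\psi|\le C\sqrt m\,\|g-h\|\,e^{-cm\|v-h\|^2}.
\end{gathered}
\end{equation}
Each $Q_g$ factorizes over segments. Bounds for different segments can therefore be multiplied, by successive conditioning.

We call a construction of weights \emph{valid with radius $r$} if $|J|\ge cT$ and there is a constant $\vartheta>0$ with the following property. Whenever $h_1,\dots,h_K\in\B$ and $\delta:=\max_k\|h_k-g_k\|\le r$, we have $|f_k|\le2$, the quantity $\chi_k=Q_{h_k}f_k$ lies in $[0,1]$, $\ex_k\chi_k\ge\kappa^6\vartheta$, and
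\begin{align}
\sum_l\|g_l-h_k\|\;\ex_l\big|Q_{g_l}f_k-\chi_k1(l=k)\big|&\le\vartheta\delta/4,\label{W1}\\
\sum_{l\ne k}\big(1+T\|g_l-h_k\|^2\big)\,\ex_lQ_{g_l}f_k^2&\le C.\label{W2}
\end{align}

\begin{lemma}\label{lem-product}
In case \textnormal{(I)}, the product weights are valid with radius $r=c_1T^{-1/2}\le\Delta/4$ for a small constant $c_1$.
\end{lemma}

\begin{proof}
We have $|J|=m\ge T/(8\Kb)$. Take $c_1\le\min(1,\sqrt\tau/4)$, so that $\|h_k-h_l\|\ge\Delta/2$. By \eqref{psi}, $\ex_k\chi_k\ge(1-e^{-c\tau})^{2\Kb-2}$, which defines $\vartheta$. For $l\ne k$, the function $f_k$ contains two copies of $\psi_{h_k,h_l}$, and its other factors are bounded by one. Hence
\begin{equation}\label{second-order}
\ex_l|Q_{g_l}f_k|\le Cm\delta^2e^{-cm\|h_k-h_l\|^2},\qquad\ex_lQ_{g_l}f_k^2\le Ce^{-cm\|h_k-h_l\|^2}.
\end{equation}
By \eqref{change}, we also have $\ex_k|Q_{g_k}f_k-\chi_k|\le C\sqrt m\,\delta$. Since $\|g_l-h_k\|\le\|h_k-h_l\|+T^{-1/2}$, \eqref{W2} follows, and the left side of \eqref{W1} is at most $C\sqrt T\delta^2\le Cc_1\delta$. This is at most $\vartheta\delta/4$ for small $c_1$.
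\end{proof}

\begin{lemma}\label{lem-inversion}
There are constants $c_1\le1/4$ and $C_1$ such that the inversion weights are valid with radius $r=c_1\Delta$ and $\vartheta=1/(2\kappa^6)$, provided that
\begin{equation}\label{sep}
(1-7\lambda)\Gamma T\Delta^2\ge\log\Kb,\qquad\lambda^2T\Delta^2\ge32\kappa^2Bb^2\log(2\Kb^2),\qquad T\Delta^2\ge C_1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=\Gamma T\Delta^2$ and $\eta=e^{-(1-5\lambda)\Lambda}$. By \eqref{sep},
\[
K\eta\le e^{-2\lambda\Lambda},\qquad\eta^{1-\lambda}\le K^{-1}e^{-\lambda\Lambda}.
\]
Take $c_1\le\lambda/4$, so that $D_{kl}^2\ge(1-4\lambda)\Lambda$ for $k\ne l$. Since $\Delta\le b$, a large $C_1$ makes both $\Lambda$ and $T$ large. We may thus assume that $K\eta\le1/6$, that $e^{-D_{kl}^2}\le\eta e^{-2D_{kl}}$ for $k\ne l$, and that $|I|B\ge(1-2\lambda)T$ and $|J|\ge cT$.

\emph{The confusion matrix.} Suppose that $\rho(h_k,h_l)\le e^{-D_{kl}^2}$ for all $k,l$. By \eqref{affinity} and \eqref{sep}, this has probability at least $1/2$ in every group. For $k\ne l$ we have $M_{kl}\le\rho(h_k,h_l)$, and the columns of $M$ sum to one. Hence
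\[
|(\mathrm{Id}-M)_{kl}|\le e^{-2D_{kl}}N_{kl},\qquad N=K\eta\,\mathrm{Id}+\eta\mathbf 1\mathbf 1^\top .
\]
Entrywise, $N^2\le3K\eta N\le N/2$. The $D_{kl}$ satisfy the triangle inequality, so the Neumann series shows that $M$ is invertible and
\[
|(M^{-1}-\mathrm{Id})_{kl}|\le2e^{-2D_{kl}}N_{kl}.
\]
Thus $\mathcal E$ occurs. It follows that $\chi_k=1_{\mathcal E}$ has mean at least $1/2$ in group $k$, that $|f_k|\le2$, and that $Q_{h_k}|f_k-\chi_k|\le7K\eta$. For $l\ne k$,
\[
Q_{h_l}|f_k|\le e^{-2D_{kl}}\{(\mathrm{Id}+2N)(\mathrm{Id}+N)\}_{kl}\le4\eta e^{-2D_{kl}} .
\]

\emph{Passage to the true curves.} Let $\Xi_l$ be the variable in \eqref{change} for the pair $(g_l,h_l)$. For $l\ne k$, we obtain
\[
|Q_{g_l}f_k|\le4K^{-1}e^{-\lambda\Lambda-D_{kl}}\Xi_l,\qquad
Q_{g_l}f_k^2\le8K^{-1}e^{-\lambda\Lambda-D_{kl}}(1+\Xi_l).
\]
Similarly, $|Q_{g_k}f_k-\chi_k|\le7e^{-\lambda\Lambda}\Xi_k$. If $c_1$ is small enough, \eqref{change} gives $\ex_l\Xi_l\le C\sqrt T\delta\,e^{\lambda\Lambda/2}$. Finally, $\sqrt T\|g_l-h_k\|\le C(D_{kl}+\sqrt\Lambda)$. The left sides of \eqref{W1} and \eqref{W2} are therefore at most $C\Lambda^{1/2}e^{-\lambda\Lambda/2}\delta$ and $C\Lambda^{3/2}e^{-\lambda\Lambda/2}$. Both conditions hold for large $C_1$.
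\end{proof}

\section{Proof of Theorem \ref{theo-main}}

Put $\varsigma_d=\{Kd/(nT)\}^{1/2}$, and let $d$ be as in the theorem. Throughout, $r$ is a radius with $r\le\Delta/4$ and $Tr^2\ge\tau_0$ for a constant $\tau_0>0$. It is chosen in Step 4. The constant $c_0$ is chosen last.

\medskip\noindent\textsc{Step 1: the number of groups.} We show that, outside an event of probability $(nT)^{-2}$, the set $\widehat H$ has exactly $K$ elements, one within distance $r$ of each $g_k$. For likelihood tests, we assume in addition that $Tr^2\ge C\log(2\Kb)$ with a large $C$.

Since $\Pi_\B$ is a contraction, there are $g_k^*\in\mathcal N$ with $\|g_k^*-g_k\|\le2\varsigma_d\le2(c_0/T)^{1/2}\le r/2$. Let $H^*=\{g_1^*,\dots,g_K^*\}$. By Proposition \ref{prop-transfer}, the statistic $Q_Zf$ of any test has variance at most one and mean $V(f)=\sum_l\p_l\ex_lQ_{g_l}f$, where $\p_l$ stands for the share $\pi_l$. We claim that, for a suitable $\omega$:
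\begin{enumerate}[label=(\alph*)]
\item every test of $H^*$ has $V(f)\le\omega/4$;
\item if some $g_k$ is farther than $r$ from $H$, then some test of $H$ has $V(f)\ge\omega$.
\end{enumerate}

\emph{Product tests.} For each $l$, a test of $H^*$ contains the factor $\psi_{v,g_l^*}$. By \eqref{psi}, $|V(f)|\le C\sqrt{c_0}$. For (b), take $v=g_k^*$ and $H'=(H\cup H^*)\setminus\{v\}$. All elements of $H'$ are at distance at least $r/2$ from $v$. The groups $l\ne k$ again contribute at most $C\sqrt{c_0}$ in absolute value. By \eqref{change}, replacing $Q_{g_k}f$ by $Q_vf$ also costs at most $C\sqrt{c_0}$. So \eqref{psi} gives $V(f)\ge2\omega-C\sqrt{c_0}$, where
\[
\omega=(2\kappa\Kb)^{-1}(1-e^{-c\tau_0})^{2\Kb-1}.
\]
Both claims follow for small $c_0$.

\emph{Likelihood tests.} Let $\omega=1/(2\kappa\Kb)$. For a test of $H^*$, Markov's inequality gives $Q_{g_l^*}f\le(\omega/8)^2$. By \eqref{change},
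\[
\ex_lQ_{g_l}f\le(\omega/8)^2+C\sqrt{c_0}\,\omega/8\le\omega/4 .
\]
For (b), take $v=g_k^*$. Then $Q_v(1-f)\le(8/\omega)\sum_{h\in H}\rho(v,h)$. By \eqref{affinity}, this has mean at most $16\kappa\Kb^2e^{-cTr^2}\le1/4$. Replacing $v$ by $g_k$ costs at most $C\sqrt{c_0}\le1/4$. Since $f\ge0$, we get $V(f)\ge\pi_k/2\ge\omega$.

For both types, there are at most $(|\mathcal N|+1)^{3\Kb}$ tests, and $\log|\mathcal N|\le Cd_{\max}L$. Apply \eqref{robust} with $x=C\Kb d_{\max}L$. Outside an event of probability $(nT)^{-2}$, all $V(f)$ are then estimated with error at most $C\sqrt{c_0}/\Kb\le\omega/4$. By (a), $H^*$ is accepted. By (b), every accepted set meets each of the $K$ disjoint balls of radius $r$ around the $g_k$. This proves the assertion.

\medskip\noindent\textsc{Step 2: one iteration.} Let the weights be valid with radius $r$, and let $d'\in\mathcal D$ with $d'\ge d$. Condition on the samples used so far, and suppose that $\delta=\max_k\|h_k-g_k\|\le r$. Write
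\[
[\phi,v]=\frac{1}{|J|(B-1)}\sum_{j\in J}\mu_j(\phi)^\top\mu_j(v),
\]
and let $\ex'$ refer to $J$. For $\|\phi\|=1$ and $v=g_l-h_k$,
\begin{equation}\label{bracket}
|\ex'[\phi,v]|\le\kappa^2\|v\|,\qquad\ex'\big([\phi,v]^2\big)\le C(\|v\|^2+1/T).
\end{equation}
Indeed, by \eqref{design}, each summand has a conditional mean bounded by $(B-1)\kappa^2\|v\|$. What remains is a sum of martingale differences whose variances are bounded, because $|\mu_j(v)|^2\le Bb^2$.

For a unit vector $\phi\in V_{d'}$, the variable $\langle U_k,\phi\rangle$ is affine in each block $Z_j$. By \eqref{transfer},
\[
\ex\langle U_k,\phi\rangle=\sum_l\pi_l\,\ex_l\big\{Q_{g_l}f_k\cdot[\phi,g_l-h_k]\big\}.
\]
Define a self-adjoint operator $\mathcal A_k$ on $\mathbb H$ by $\langle\phi,\mathcal A_kv\rangle=K\kappa^{-3}\pi_k\,\ex_k\{\chi_k[\phi,v]\}$. Both $\chi_k$ and $Q_{g_l}f_k$ depend only on regressors that precede $J$. By \eqref{design} and \ref{C1}, the spectrum of $\mathcal A_k$ thus lies in $[\vartheta,1]$. Moreover, \eqref{W1} and \eqref{bracket} give
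\begin{equation}\label{drift}
\big\|K\kappa^{-3}\ex U_k-\Pi_{d'}\mathcal A_k(g_k-h_k)\big\|\le\vartheta\delta/4 .
\end{equation}

For the second moment, use \eqref{transfer} again. The blocks of $Z^*$ are conditionally independent and bounded, so
\[
\ex[\langle U_k,\phi\rangle^2\mid G=l,W]\le Q_{g_l}f_k^2\cdot\big\{[\phi,g_l-h_k]^2+C[\phi,\phi]/T\big\}.
\]
With \eqref{bracket}, \eqref{W2} and $|f_k|\le2$, this yields $\ex\langle U_k,\phi\rangle^2\le C(\delta^2+1/T)/K$. We have $d'\ge L$, and for small $c_0$ the subsamples are large enough for \eqref{robust}. Outside an event of probability $(nT)^{-5}$, the robust mean on subsample $q$ therefore satisfies
\begin{equation}\label{noise}
K\|\widehat U_k-\ex U_k\|\le Cq\,(\sqrt T\delta+1)\,\varsigma_{d'} .
\end{equation}
Now use the identity
\[
\Pi_{d'}h_k+\Pi_{d'}\mathcal A_k(g_k-h_k)-g_k=\Pi_{d'}(\mathrm{Id}-\mathcal A_k)(h_k-g_k)-(g_k-\Pi_{d'}g_k),
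\]
whose last term has norm at most $\varsigma_d\le\varsigma_{d'}$. The projection $\Pi_\B$ does not increase the distance to $g_k$. By \eqref{drift} and \eqref{noise}, the error after the update is therefore
\begin{equation}\label{recursion}
\delta^+\le(1-3\vartheta/4)\,\delta+Cq\,(\sqrt T\delta+1)\,\varsigma_{d'} .
\end{equation}

\medskip\noindent\textsc{Step 3: all iterations and the choice of $\widehat d$.} Take $q_0=\lceil2L/\vartheta\rceil$. Since $\sqrt T\varsigma_{d'}\le\sqrt{c_0}/L$, we have $q\sqrt T\varsigma_{d'}\le C\sqrt{c_0}$ for all $q\le q_0$. For small $c_0$, \eqref{recursion} thus implies
\[
\delta^+\le(1-\vartheta/2)\,\delta+Cq\,\varsigma_{d'}\le r .
\]
So the iterates stay within distance $r$ of the true curves, and the final error is at most
\[
(1-\vartheta/2)^{q_0}b+C\varsigma_{d'}\sum_{q\ge1}q(1-\vartheta/2)^{q-1}\le C_*\varsigma_{d'} .
\]
This defines $C_*$. At most $Kq_0|\mathcal D|\le n^3$ robust means are used. Hence, outside a further event of probability $(nT)^{-2}$, the bound holds for all $d'\in\mathcal D$ with $d'\ge d$. Then $d$ satisfies the condition that defines $\widehat d$. It follows that $\widehat d\le d$ and $\max_k\|\widehat g_k-g_k\|\le3C_*\varsigma_d$.

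\medskip\noindent\textsc{Step 4: the three cases.} In case (I), use product tests and product weights, with $r$ from Lemma \ref{lem-product}.

In case (II), use likelihood tests and inversion weights with $B=2$, $\lambda=1/20$ and any fixed $a$ satisfying \eqref{def-a}. Let $r=c_1\Delta$ as in Lemma \ref{lem-inversion}. For large $C_0$, both \eqref{sep} and the additional condition of Step 1 hold. No constant depends on $\Kb$.

In case (III), use product tests. For the inversion weights, take
\[
B=\lceil1/\lambda\rceil,\qquad a^2=(1-\lambda)(B-1)/\sigma^2,\qquad b_0\le\lambda/a .
\]
We may enlarge $\B$ and assume that $b=b_0$. Then \eqref{def-a} holds, and
\[
\Gamma\ge\frac{(1-\lambda)^3}{8\sigma^2(1+\lambda)} .
\]
Since $\tau>8$, we can fix $\lambda$ so small that $(1-7\lambda)\Gamma\tau\sigma^2\ge1$. This gives the first condition in \eqref{sep}. The second holds for small $b_0$, because $\log(2\Kb^2)\le3\log\Kb$. The third holds when $\Kb\ge K_1$, for some $K_1$ that depends only on $(\sigma,\tau)$. Step 1 affects only $\omega$ and $c_0$, so $C_*$ does not depend on $\Kb$. The finitely many values $\Kb<K_1$ are covered by case (I). \qed

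\section{Proofs of the identification results and lower bounds}

\textbf{Proof of Proposition \ref{prop-ident}.} Let $T\ge4K-2$, and take two models with the same distribution of the data. Choose $(\phi_j)$ so that $V_{2K}$ contains the curves of both. By case (I) of Theorem \ref{theo-main}, a single estimator is consistent under both models. Hence their sets of curves coincide.

For the converse, put $N=2K-1$ and let $U$ be uniform on $\{0,\dots,N-1\}$. The variable $\xi=\cos(2\pi U/N)$ takes $K$ values, each with probability $1/N$ or $2/N$. For $j<N$, the moment $\ex\cos^j(2\pi U/N+\varphi)$ does not depend on $\varphi$, because averaging over $U$ removes all frequencies $1,\dots,N-1$. So $\xi$ and $-\xi$ have the same moments up to order $2K-2$. Their supports differ, since $\xi$ takes the value $1$ but not $-1$.

Let the $X_t$ be independent and uniform, independently of $\xi$, and let $v(x)=\min(b,\sigma)1(x_1>1/2)$. In the first model, a series has curve $\xi v$. Its fixed effect is $-\xi$ times the most frequent value among $v(X_1),\dots,v(X_T)$, with a fixed rule for ties. Given $(\xi,X)$, the $Y_t$ are independent, take values in $\{\pm\sigma\}$ and have means $\xi v(X_t)+\alpha$. Then \ref{C1}--\ref{C3} and \ref{C4}(a) hold with $\kappa=2$.

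At most $\lfloor T/2\rfloor\le2K-2$ of these means are nonzero. The conditional probability of each outcome is therefore a polynomial in $\xi$ of degree at most $2K-2$. Replacing $\xi$ by $-\xi$ gives a second model with the same distribution of the data. If $T\le2K-2$, the same argument works with $v(x)=\min(b,\sigma)x_1$ and $\alpha=0$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{theo-lower}.} The first statement in (b) is Corollary \ref{cor} in case (III) with $\Kb=K$.

For the lower bounds, let $\alpha=0$ and let the errors be i.i.d.\ $N(0,\sigma^2)$, independent of $(G,X)$. We use the standard bump construction and Fano's lemma (Tsybakov, 2009, Section 2.6). For all small $\varepsilon$, there is a family of at least $\exp(c\varepsilon^{-1/s})$ functions $v\in\mathcal H(s,R/2)$ which contains $0$, satisfies $\sup|v|\le\varepsilon$, and has mutual distances at least $c\varepsilon$. Suppose that each $v$ indexes a model, that the sets of curves of these models are $c\varepsilon$-separated in $d_H$, and that the laws $P_v$ of a single series satisfy
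\begin{equation}\label{chi}
\chi^2(P_v,P_0)\le C\iota\,T\varepsilon^2/K
\end{equation}
for some $\iota>0$ that does not depend on $\varepsilon$. Take $\varepsilon$ to be a small multiple of $(\iota nT/K)^{-s/(2s+1)}$. The Kullback--Leibler divergences for $n$ series are then a small fraction of the logarithm of the size of the family. Fano's lemma gives $\mathcal P\ge c\,\iota^{-s/(2s+1)}$. Note that $\varepsilon\to0$ as $n\to\infty$, while $T$, $K$ and $\Delta$ are fixed.

(a) Use the two curves $\pm(2\Delta\phi_1+v)$, which are admissible for small $\Delta$ and $\varepsilon\le\Delta$. Given $X$, let $\theta_v\in\R^T$ have entries $\{2\Delta\phi_1(X_t)+v(X_t)\}/\sigma$. Then $|\theta_v|\le D:=5\sqrt T\Delta/\sigma$, and we may assume $D\le1$. With respect to the standard normal law, $Y/\sigma$ has density $p_v(y)=e^{-|\theta_v|^2/2}\cosh(\theta_v^\top y)\ge e^{-1/2}$. The Hermite expansion bounds the conditional $\chi^2$-divergence by
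\[
e^{1/2}\sum_{j\ge2\text{ even}}\frac{|\theta_v^{\otimes j}-\theta_0^{\otimes j}|^2}{j!}\le e^{1/2}|\theta_v-\theta_0|^2\sum_{j\ge2}\frac{j^2D^{2j-2}}{j!}\le CD^2T\varepsilon^2 .
\]
So \eqref{chi} holds with $\iota=T\Delta^2$.

(b) Fix $\tau<\tau'<8$ and put $D^2=\tau'\log K$. Let $g_1=v$, and let $g_l=\sigma DT^{-1/2}\phi_l$ for $2\le l\le K$. For fixed $K$, these curves are admissible and $\Delta_T$-separated when $T$ is large and $\varepsilon$ is small. Let $\mathcal L_g$ be the likelihood ratio of a series with curve $g$ against a series with curve $0$, and let $\ex_0$ be the expectation under the latter. By the Cauchy--Schwarz inequality,
\[
\chi^2(P_v,P_0)=\frac1K\,\ex_0\frac{(\mathcal L_v-1)^2}{1+\sum_{l\ge2}\mathcal L_{g_l}}\le\frac{\iota}{K}\{\ex_0(\mathcal L_v-1)^4\}^{1/2},
\qquad
\iota^2=\ex_0\Big(1+\sum_{l\ge2}\mathcal L_{g_l}\Big)^{-2}.
\]
Given $X$, the ratio $\mathcal L_v$ is lognormal with mean one, and its logarithm has variance at most $T\varepsilon^2/\sigma^2$. This gives \eqref{chi} for small $\varepsilon$.

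As $T\to\infty$, the central limit theorem shows that $(\log\mathcal L_{g_l})_{l\ge2}$ converges in law to $(D\xi_l-D^2/2)_{l\ge2}$, with independent standard normal $\xi_l$. As $K\to\infty$,
\[
\max_l(D\xi_l-D^2/2)=\big\{\sqrt{2\tau'}-\tau'/2+o_p(1)\big\}\log K\to\infty ,
\]
because $\tau'<8$. By bounded convergence, $\lim_{K\to\infty}\lim_{T\to\infty}\iota=0$. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{prop-mixing}.} Let $Y_t=\xi v(X_t)+\varepsilon_t$, where $\xi$ is a fair sign, the $X_t$ are i.i.d.\ uniform, the $\varepsilon_t$ are i.i.d.\ standard normal, and all of these are independent. With label $\xi$, the curves are $\pm v$.

Now let $G$ be obtained by flipping $\xi$ independently with probability $p=e^{-T}$. Then
\[
Y_t=G(1-2p)v(X_t)+u_t,\qquad u_t=(\xi-\ex[\xi\mid G])\,v(X_t)+\varepsilon_t ,
\]
and $\ex[u_t\mid G,X]=0$. Given $G$, the sequence $(X_t,u_t)$ is a mixture of two i.i.d.\ sequences with weights $1-p$ and $p$. The covariance of the indicators of any past and any future event is thus at most $p(1-p)\le e^{-T}$ in absolute value. This is below $e^{-j}$ at every lag $j<T$. \qed

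\section{Proof of Theorem \ref{theo-inf}}

Apply Theorem \ref{theo-main} to the first $\lceil n^{3/4}\rceil$ series, with $d$ of order $\log n$. With probability tending to one, $\widehat K=K$ and the error $\delta$ of the estimated curves satisfies $T\delta^2\le Cn^{-3/4}\log n=o(n^{-1/2})$. We condition on such estimates. Write
\[
w=w_k,\qquad A=\Phi^\top\Phi/T,\qquad S=\Phi^\top(Y-\Phi\theta_k)/T=A(\theta_G-\theta_k)+\Phi^\top u/T ,
\]
where $u$ is restricted to the estimation periods. Then $\widetilde\theta_k-\theta_k=(\sum_iw_iA_i)^{-1}\sum_iw_iS_i$.

The matrix $A$ is bounded. By the argument for \eqref{design}, its conditional mean given $G$ and the earlier regressors is at least $cI_p$. The errors in $S$ come after those in $w$, and \eqref{transfer} holds given $(G,X)$. So \eqref{second-order}, which is valid for the present $m$, gives
\[
|\ex[wS]|\le Cm\delta^2e^{-cm}=o\{(nT)^{-1/2}\},\qquad\ex[wA]=\pi_k\ex_k[\chi_kA]+o(1)\succeq cI_p .
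\]
Since $\ex w^2\le1$, the average of the $w_iA_i$ equals $\ex[wA]+o_p(1)$.

(a) We have $|w|\le\prod_j(1+a|Z_j|)$, where the product runs over the blocks before the estimation periods. This bound does not depend on the estimated curves. By \ref{C4}(a), its product with $1+|S|$ is square integrable. Lindeberg's condition therefore holds for $wS$, and the law of large numbers applies to $w^2SS^\top$ and to $w^2(1+|S|)$. The lower bound on the conditional variances gives
\[
\ex[w^2SS^\top]\succeq c\,\ex_k[w^2A]\succeq c\,\ex_k[(Q_{g_k}f_k)^2A]\succeq cI_p .
\]
The central limit theorem, the relation $\widehat S_i/T=S_i-A_i(\widetilde\theta_k-\theta_k)$ and Slutsky's lemma now prove (a).

(b) Here $m$ is of order $\sqrt T$. For $l\ne k$, \eqref{second-order} gives $\ex_lw^2\le Ce^{-cm}=o(1/T)$. In group $k$, Proposition \ref{prop-transfer} and $|f_k|\le1$ give $\ex_k(1-w)^2\le2\ex_k(1-Q_{g_k}f_k)$, which tends to zero by \eqref{change} and \eqref{psi}. Hence $\{w-1(G=k)\}S$ has mean $o\{(nT)^{-1/2}\}$ and second moment $o(1/T)$. Replacing $w_i$ by $1(G_i=k)$ thus changes the average score by $o_p\{(nT)^{-1/2}\}$ and the average Gram matrix by $o_p(1)$.

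It remains to restore the omitted $o(n)$ series and $o(T)$ periods. Padded with zeros, $\Phi$ differs from the centred design matrix of the full series by a matrix of squared Frobenius norm $o(T)$. So this step also changes the average score by $o_p\{(nT)^{-1/2}\}$ and the average Gram matrix by $o_p(1)$. The score of $\widehat\theta_k^{\rm or}$ is $O_p\{(nT)^{-1/2}\}$, and (b) follows. \qed

\end{document}
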